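\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\cBsq}{cBsq}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Doubly periodic cBsq solutions]{Doubly periodic solutions of the classical Boussinesq hierarchy}
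\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rank two lattices in $\C^2$ for which periodicity forces a solution of the classical Boussinesq (cBsq) hierarchy to be algebro-geometric. The only exceptions are the lattices in real planes on which the flow is dispersive. In particular, solutions which are elliptic in time are algebro-geometric, while for every lattice in $\R^2$ the cBsq system has a real-analytic periodic solution which is not.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We study when periodicity alone forces a solution of the classical Boussinesq (cBsq) hierarchy to be algebro-geometric. The first nonlinear member of the hierarchy is
\begin{equation}\label{1.1}
u_t+\tfrac14v_{xxx}+(uv)_x=0,\qquad v_t+vv_x-u_x=0 .
\end{equation}
Its integrability goes back to Kaup \cite{Ka} and its link with the AKNS system to Jaulent and Miodek \cite{JM}. Theta function solutions were found by Matveev and Yavor \cite{MY}, and real ones were studied by Smirnov \cite{Sm86}. Gesztesy and Holden \cite{GH} extended the theta function representation to every flow $\cBsq_r$ of the hierarchy. Their theorem assumes that the initial data satisfy one of the stationary equations.

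One would like to deduce this assumption from visible properties of the solution. For potentials which are elliptic in $x$ this problem has a long history \cite{AMM}, \cite{SW}, and it was solved for the AKNS hierarchy by Gesztesy and Weikard \cite{GW}. Solutions which are elliptic in a time variable have been constructed by Smirnov \cite{Sm96} and Treibich \cite{Tr}, among others, but these constructions start from an algebraic curve.

We consider arbitrary pairs of periods $(X_1,T_1),(X_2,T_2)\in\C^2$ that are independent over $\R$. Call a real plane in $\C^2$ \emph{dispersive} for $\cBsq_r$ if it has a real basis
\begin{equation}\label{1.2}
(X,0),\ (Y,T)\quad\text{with}\quad T/X^{r+1}\in\R\setminus\{0\}.
\end{equation}
Our results are the following. In Section~\ref{s4} we prove that a doubly periodic solution, with poles allowed, is algebro-geometric whenever its periods span a plane that is not dispersive. Thus periodicity replaces the stationary equation in the theorem of \cite{GH}. This covers solutions which are elliptic in $t$ and solutions with three independent periods. In Sections~\ref{s5} and \ref{s6} we prove the converse: for every lattice in a dispersive plane, and suitable integration constants, there is a holomorphic periodic solution which is not algebro-geometric. For $r=1$ the integration constant is arbitrary, and for \eqref{1.1} with real periods the solution is real-valued.

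The necessary facts about the hierarchy are collected in Section~\ref{s2}, and the monodromy estimates in Section~\ref{s3}.

\section{The classical Boussinesq hierarchy}\label{s2}

This section puts the formalism of \cite{GH} in matrix form. Fix $\alpha\in\C\setminus\{0\}$, $\beta\in\C$, an integer $r\ge1$, and integration constants $c_1,\dots,c_r\in\C$. Put
\[
\sigma=\diag(1,-1),\qquad w=u+\beta v_x,\qquad \Omega(z)=z^{r+1}+c_1z^r+\dots+c_rz,
\]
and
\begin{equation}\label{2.1}
U=\begin{pmatrix}-iz-\alpha v& w\\ -1& iz+\alpha v\end{pmatrix}.
\end{equation}
There is exactly one traceless formal series $M=\sigma+\sum_{k\ge1}M_kz^{-k}$ with
\begin{equation}\label{2.2}
M_x=[U,M],\qquad M^2=I .
\end{equation}
Given $M_1,\dots,M_k$, the first equation determines the off-diagonal part of $M_{k+1}$ and the second its diagonal part. The entries of the $M_k$ are, up to sign, the differential polynomials in $u,v$ produced by the recursion in \cite[Sect.~3]{GH} with all constants zero. In particular,
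\begin{equation}\label{2.3}
M_1=\begin{pmatrix}0& iw\\ -i&0\end{pmatrix},\qquad (M_2)_{21}=\alpha v .
\end{equation}
Let $(\,\cdot\,)_+$ denote the polynomial part in $z$, and $\res$ the coefficient of $z^{-1}$. For a polynomial $\varphi(z)$ define
\begin{equation}\label{2.4}
A_\varphi=-i(\varphi M)_++\rho_\varphi\sigma,\qquad \rho_\varphi=-\res\,(\varphi M)_{21}.
\end{equation}
Then $U=A_z$. With $V=A_\Omega$, the equation $\cBsq_r(u,v)=0$ reads
\[
U_t-V_x+[U,V]=0 .
\]
For $r=1$, $c_1=0$, $\alpha=\beta=i/2$ it is \eqref{1.1}.

A \emph{solution} on a domain in $\C^2$ is a pair of meromorphic functions satisfying $\cBsq_r(u,v)=0$ whose polar set has no component contained in a line $t=\mathrm{const}$. The last condition says that $u(\cdot,t)$ and $v(\cdot,t)$ are meromorphic in $x$ for every $t$, as in \cite{GH}.

For $N\ge1$ let $\calW_N$ be the affine space of polynomial matrices
\[
W(z)=\begin{pmatrix}G&-F\\ H&-G\end{pmatrix},
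\]
where $G$ is monic of degree $N$, $iH$ is monic of degree $N-1$, and $\deg F\le N-1$. Write $R=G^2-FH=-\det W$, and let $R^{1/2}=z^N(1+O(z^{-1}))$. The pair $(u,v)$ satisfies the $n$th stationary cBsq equation, for some integration constants, exactly when $W_x=[U,W]$ has a solution with values in $\calW_{n+1}$. In that case $R$ is independent of $x$, and uniqueness in \eqref{2.2} gives
\begin{equation}\label{2.5}
W=R^{1/2}M .
\end{equation}
We call a solution \emph{algebro-geometric} if for some $N$ there is a meromorphic $\calW_N$-valued function with
\begin{equation}\label{2.6}
W_x=[U,W],\qquad W_t=[V,W].
\end{equation}
The spectral curve $y^2=R(z)$ is then independent of $x$ and $t$. Conversely, \eqref{2.6} can be used to generate solutions.

\begin{lemma}\label{l2.1}
For $W\in\calW_N$ put $M=R^{-1/2}W$ and define $U=A_z$, $V=A_\Omega$ by \eqref{2.4}. Then \eqref{2.6} is a pair of commuting polynomial vector fields on $\calW_N$ which preserve $R$. Each local solution $W(x,t)$ yields, by \eqref{2.3}, a solution $(u,v)$ of $\cBsq_r$. The matrix $(z-k)W\in\calW_{N+1}$ yields the same $(u,v)$.
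\end{lemma}

\begin{proof}
Without the terms $\rho_\varphi\sigma$ these are the commuting AKNS flows on traceless polynomial matrices $z^N\sigma+\cdots$, along which the zero-curvature equation holds \cite{FNR}. They commute with conjugation by constant diagonal matrices. The diagonal gauge transformation that keeps $iH$ monic (cf.\ \cite[Sect.~4]{GH}) adds a scalar multiple of $\sigma$ to each Lax matrix. The coefficient of $z^{N-1}$ in $[A_\varphi,W]_{21}$ is $2i(\res\,(\varphi M)_{21}+\rho_\varphi)$, so this multiple is the one in \eqref{2.4}. Finally, multiplication of $W$ by $z-k$ does not change $M$.
\end{proof}

\begin{theorem}[see {\cite[Thm.~5.2]{GH}}]\label{t2.2}
Let $(u,v)$ be algebro-geometric, and let $R$ have $2n+2$ distinct zeros, where $n=N-1\geq1$. Let $\theta$ be the Riemann theta function of $y^2=R(z)$. Then there are $e,e'\in\C$ and $\underline Z,\underline A,\underline U,\underline V\in\C^n$ such that, with $\underline z=\underline Z+x\underline U+t\underline V$,
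\begin{equation}\label{2.7}
u+\beta v_x=e+\partial_x^2\ln\theta(\underline z),\qquad
v=e'-\frac1{2\alpha}\,\partial_x\ln\frac{\theta(\underline z+\underline A)}{\theta(\underline z)} .
\end{equation}
\end{theorem}

The statement in \cite{GH} also requires that the divisor of the points $(\nu_j,-G(\nu_j))$, where $\nu_j$ are the zeros of $H$, be nonspecial. This holds wherever $W$ is finite. Indeed, if two of these points were exchanged by the hyperelliptic involution, then $G$ would vanish at a double zero of $H$, and $R$ would have a double zero.

\section{The monodromy of the zero-curvature equations}\label{s3}

For a path $\calC$ in $\C^2$ along which $u,v$ are holomorphic, let $\Phi_\calC(z)$ be the transport matrix of $d\Psi=(U\,dx+V\,dt)\Psi$. It is entire in $z$, has determinant one, and depends only on the homotopy class of $\calC$ in the complement of the poles. For $\gamma=(X,T)$ put
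\[
\xi_\gamma(z)=Xz+T\,\Omega(z).
\]

\begin{lemma}\label{l3.1}
Let the solution $(u,v)$ be holomorphic near a compact set $K$. Let $\calC(s)=(x(s),t(s))$, $0\le s\le1$, be a $C^1$ path in $K$, and put
\[
\gamma=\calC(1)-\calC(0),\qquad \vartheta=\int_\calC(\rho_z\,dx+\rho_\Omega\,dt).
\]
If $|z|$ is large and $\Imag(z\dot x+\Omega(z)\dot t\,)$ does not change sign along $\calC$, then
\begin{equation}\label{3.1}
\Phi_\calC(z)=\exp\big((-i\xi_\gamma(z)+\vartheta)\sigma\big)+O\big(|z|^{-1}e^{|\Imag\xi_\gamma(z)|}\big).
\end{equation}
The estimate is uniform over paths in $K$ of bounded speed.
\end{lemma}

\begin{proof}
Let $M'=\sigma+\sum_{k=1}^{r+1}M_kz^{-k}$ and $S=\frac12(I+M'\sigma)=I+O(z^{-1})$. Then
\[
M'S-S\sigma=\tfrac12(M'^2-I)\sigma=O(z^{-r-2}).
\]
For $\varphi=z$ and $\varphi=\Omega$ we have $A_\varphi=-i\varphi M'+\rho_\varphi\sigma+O(z^{-1})$, and also $dS=O(z^{-1})$. Hence $\ti\Psi=S^{-1}\Psi$ satisfies
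\begin{equation}\label{3.2}
d\ti\Psi=\big((-iz+\rho_z)\sigma\,dx+(-i\Omega+\rho_\Omega)\sigma\,dt+O(z^{-1})\big)\ti\Psi .
\end{equation}
Put $\eta(s)=|\Imag(z\dot x+\Omega\dot t\,)|$. The sign condition gives $\int_0^1\eta=|\Imag\xi_\gamma|$. The transport from $s'$ to $s\geq s'$ for \eqref{3.2} without its error term has norm at most $C\exp\int_{s'}^s\eta$. Duhamel's formula and Gronwall's inequality now give \eqref{3.1} for the transport of $\ti\Psi$. Multiplication by $S^{\pm1}$ preserves this estimate.
\end{proof}

\begin{lemma}\label{l3.2}
Let $(u,v)$ be a solution on a simply connected domain, with polar set $\calP$. Then $\Phi_\calC(z)=\pm I$ for every loop $\calC$ avoiding $\calP$ and every $z\in\C$.
\end{lemma}

\begin{proof}
Every such loop is a product of conjugates of meridians of the irreducible components of $\calP$. Since $t$ is nonconstant on each component, a meridian can be taken to be a circle $\calC(s)=(x(s),t_0)$. Choose $\delta>0$ so that $u,v$ are holomorphic near all points $(x(s),t)$ with $|t-t_0|\le\delta$.

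For large $z$ define $\tau$ by $\tau\,\Omega(z)=i\delta|\Omega(z)|$, and consider the paths
\[
\mathcal A_\pm(s)=(x(s),t_0\pm s\tau),\qquad \mathcal B_\pm(s)=(x(0),t_0\pm s\tau).
\]
By homotopy, $\Phi_{\mathcal A_\pm}=\Phi_{\mathcal B_\pm}\Phi_\calC$. Since $\deg\Omega\ge2$, all four paths satisfy the sign condition of Lemma~\ref{l3.1}. With $E_\pm=\frac12(I\pm\sigma)$, the lemma shows that each of $e^{-\delta|\Omega|}\Phi_{\mathcal A_\pm}$ and $e^{-\delta|\Omega|}\Phi_{\mathcal B_\pm}$ has the form $bE_\pm+O(z^{-1})$, where the scalars $b$ and $1/b$ are bounded. Therefore
\[
\|E_\pm\Phi_\calC(z)\|\le C+C|z|^{-1}\|\Phi_\calC(z)\|.
\]
Adding the two estimates shows that $\Phi_\calC$ is bounded, hence independent of $z$.

The same is true of the monodromy $\Phi(s)$ of the circle based at $\calC(s)$, which satisfies $\dot\Phi=\dot x\,[U,\Phi]$. The coefficient of $z$ in this equation shows that $\Phi$ is diagonal. The $(2,1)$ entry then gives $\Phi_{11}=\Phi_{22}$, because $U_{21}=-1$. Thus $\Phi=\pm I$.
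\end{proof}

The absence of monodromy in $x$ for holomorphic solutions of flows of this kind is due to Domrin \cite{Do10}, \cite{Do21}, who derived it from a local inverse scattering theory. The argument above is included to keep the paper self-contained.

\section{Lattices which force algebro-geometric solutions}\label{s4}

From now on $\Gamma=\Z\gamma_1+\Z\gamma_2$, where $\gamma_1,\gamma_2\in\C^2$ are independent over $\R$, and $\Pi$ is their real span. A \emph{$\Gamma$-periodic solution} is a solution on some tube
\[
\calT_\varrho=\{P\in\C^2:\operatorname{dist}(P,\Pi)<\varrho\},\qquad\varrho>0,
\]
that is invariant under translation by $\Gamma$. It may have poles on $\Pi$.

\begin{theorem}\label{t4.1}
Suppose that $\Pi$ is not dispersive, and let $c_1,\dots,c_r$ be arbitrary. Then every $\Gamma$-periodic solution of $\cBsq_r$ is algebro-geometric. In particular, it has the representation \eqref{2.7} if its spectral curve is nonsingular of positive genus.
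\end{theorem}

\begin{proof}
Write $\xi_j=\xi_{\gamma_j}$. We first show that
\begin{equation}\label{4.1}
\max_{j=1,2}|\Imag\xi_j(z)|\to\infty\quad\text{as }z\to\infty .
\end{equation}
This property does not depend on the real basis of $\Pi$. If the projection of $\Pi$ to the $t$-axis has real dimension $0$ or $2$, the maximum is bounded below by a positive multiple of $|z|$ or $|z|^{r+1}$, respectively, for large $z$. Otherwise $\Pi$ has a basis $(X,0),(Y,T)$ with $T/X^{r+1}\notin\R$. If $\Imag(Xz)$ stays bounded along a sequence $z\to\infty$, then $Xz=s+O(1)$ with $s$ real, and
\[
\Imag(Yz+T\Omega(z))=\Imag(T/X^{r+1})\,s^{r+1}+O(s^r)
\]
is unbounded. This proves \eqref{4.1}.

The polar set $\calP$ has real dimension two. Hence there is a ball $\mathcal O\subset\calT_\varrho$, with center $P_0$, such that the segments $P+[0,1]\gamma_j$ avoid $\calP$ for $P\in\mathcal O$ and $j=1,2$. Let $\Phi_j(P,z)$ be the transport matrices along these segments. On a segment the sign condition of Lemma~\ref{l3.1} holds for every $z$. So \eqref{3.1} shows that, if $|z|$ and $|\Imag\xi_j(z)|$ are both large,
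\begin{equation}\label{4.2}
\begin{gathered}
|(\Phi_j)_{11}\pm(\Phi_j)_{22}|\ge c\,e^{|\Imag\xi_j|},\\
|(\Phi_j)_{12}|+|(\Phi_j)_{21}|\le C|z|^{-1}e^{|\Imag\xi_j|},
\end{gathered}
\end{equation}
with $c>0$. In particular, neither $\tr\Phi_j$ nor $(\Phi_j)_{11}-(\Phi_j)_{22}$ vanishes identically in $z$.

Periodicity and Lemma~\ref{l3.2}, applied to the boundary of the period parallelogram, give $\Phi_1\Phi_2=\pm\Phi_2\Phi_1$ with a sign independent of $z$. The minus sign would imply $\tr\Phi_1\equiv0$. Thus $\Phi_1$ and $\Phi_2$ commute, and their traceless parts are proportional. It follows that
\[
B(P,z)=\frac{2\Phi_j-(\tr\Phi_j)I}{(\Phi_j)_{11}-(\Phi_j)_{22}}
\]
does not depend on $j$. This matrix is meromorphic in $z\in\C$ and has diagonal part $\sigma$. By \eqref{4.1}, for each large $z$ we may use \eqref{4.2} with at least one value of $j$. Hence $B(P,z)=\sigma+O(z^{-1})$ in a full neighborhood of $z=\infty$, and $B(P,\cdot)$ is rational.

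Multiply $B(P_0,z)$ by the monic least common denominator of its entries. This gives a polynomial matrix $W_0(z)=z^N\sigma+\cdots$; put $R=-\det W_0$. For $P\in\calT_\varrho\setminus\calP$ define
\[
W(P,z)=\Phi_\calC(z)\,W_0(z)\,\Phi_\calC(z)^{-1},
\]
where $\calC$ is a path from $P_0$ to $P$ avoiding $\calP$. By Lemma~\ref{l3.2}, $W$ does not depend on $\calC$. It is entire in $z$, satisfies \eqref{2.6}, and has determinant $-R$.

For $P\in\mathcal O$, periodicity gives $\Phi_j(P)=\pm\Phi_\calC\Phi_j(P_0)\Phi_\calC^{-1}$. So $W(P)$ commutes with $B(P)$, that is, $W=W_{11}B$. Taking determinants, $W_{11}^2=R\,(1+O(z^{-2}))$. Thus $W(P,\cdot)$ is a polynomial of degree $N$ with leading coefficient $\pm\sigma$, and the sign is $+$ by continuity. Analytic continuation extends this to all $P\in\calT_\varrho\setminus\calP$.

Uniqueness in \eqref{2.2} gives $W=R^{1/2}M$. Consequently $W$ is meromorphic in $P$, and \eqref{2.3} shows that $N\ge1$ and $W\in\calW_N$.
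\end{proof}

\begin{corollary}\label{c4.2}
A solution of $\cBsq_r$ on $\C^2$ is algebro-geometric in each of the following cases.
\begin{enumerate}
\item It has periods $(X_1,T_1)$ and $(X_2,T_2)$ with $T_1,T_2$ independent over $\R$. This includes solutions which are elliptic in $t$.
\item It is elliptic in $x$, with periods independent of $t$.
\item It has three periods which are independent over $\R$.
\end{enumerate}
\end{corollary}

\begin{proof}
A dispersive plane projects onto a real line in the $t$-axis. So Theorem~\ref{t4.1} applies in the first two cases.

In the third case let the periods be $\gamma_j=(X_j,T_j)$. By the first case we may assume that $T_3\ne0$ and $T_1/T_3,T_2/T_3\in\R$. The numbers $X_j'=X_j-(T_j/T_3)X_3$, $j=1,2$, are independent over $\R$. The plane spanned by $\gamma_3$ and $n_1\gamma_1+n_2\gamma_2$ contains $(n_1X_1'+n_2X_2',0)$. These vectors have infinitely many directions as $(n_1,n_2)$ runs through $\Z^2$, whereas $T_3/X^{r+1}$ is real for only finitely many directions of $X$. So one of these planes is not dispersive.

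In all cases \eqref{2.5} and \eqref{2.6} extend from the tube to $\C^2$ by analytic continuation.
\end{proof}

\begin{remark}
Let $(p,q)$ be a meromorphic solution of the $r$th AKNS system such that $p$, $1/p$ and $q$ have no polar line $t=\mathrm{const}$. By the gauge equivalence in \cite[Sect.~4]{GH}, the same conclusions hold for $(p,q)$ as soon as $pq$ and $p_x/p$ have the stated periods.
\end{remark}

The comparison of two commuting monodromy matrices at large spectral parameter is the idea of Gesztesy and Weikard \cite{GW} for periods in the $x$-plane, and of Hitchin \cite{Hi} for harmonic tori. To our knowledge, Theorem~\ref{t4.1} is new when $\Pi$ is not the $x$-plane.

\section{Spectral curves for dispersive lattices}\label{s5}

We now prepare the converse. Call a monic polynomial $R$ of even degree \emph{$\Gamma$-admissible} if, for each $\gamma\in\Gamma$, there is a function $\Lambda_\gamma$, holomorphic for large $|z|$, such that $\Lambda_\gamma-\xi_\gamma$ is bounded and both $\cos\Lambda_\gamma$ and $R^{-1/2}\sin\Lambda_\gamma$ extend to entire functions.

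\begin{lemma}\label{l5.1}
Let $W$ be a holomorphic $\calW_N$-valued solution of \eqref{2.6} near a convex set $K$, and let $R$ be $\Gamma$-admissible. Then $W(P+\gamma)=W(P)$ whenever $\gamma\in\Gamma$ and $P,P+\gamma\in K$.
\end{lemma}

\begin{proof}
The series $M=R^{-1/2}W$ converges for large $z$, and $S=\frac12(I+M\sigma)$ satisfies $S^{-1}MS=\sigma$. With this $S$, the system \eqref{3.2} is exactly diagonal, since $dM=[U\,dx+V\,dt,M]$. The transport from $P$ to $P+\gamma$ is therefore
\[
\Phi=S(P+\gamma)\exp\big((-i\xi_\gamma+\vartheta)\sigma+D(z)\big)S(P)^{-1},
\]
where $D(z)=O(z^{-1})$ is diagonal. The matrix
\[
E=(\cos\Lambda_\gamma)I-i(R^{-1/2}\sin\Lambda_\gamma)W(P)=S(P)e^{-i\Lambda_\gamma\sigma}S(P)^{-1}
\]
is entire, has determinant one, and commutes with $W(P)$. Hence $\Phi E^{-1}$ is entire and tends to a diagonal matrix as $z\to\infty$, so it is a constant diagonal matrix. It conjugates $W(P)$ into $W(P+\gamma)$. Since $iH$ is monic at both points, it is scalar.
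\end{proof}

Let $\Pi$ be dispersive, with basis \eqref{1.2}. We call $c_1,\dots,c_r$ \emph{adapted} to $\Pi$ if, for some $z_0\in\C$, the polynomial
\[
Q(\zeta)=\xi_{(Y,T)}(z_0+\zeta/X)-\xi_{(Y,T)}(z_0)
\]
has real coefficients. Its degree is $r+1$. Adapted constants always exist: take $c_r=-Y/T$, all other $c_j=0$, and $z_0=0$. For $r=1$ every $c_1$ is adapted, because $z_0$ can be chosen to remove the linear term of $Q$. For $\Pi=\R^2$ all real constants are adapted.

Fix adapted constants and put $L(\zeta)=(\zeta,Q(\zeta))$. For $\gamma=b_1(X,0)+b_2(Y,T)\in\Pi$ and $\ell\in\C^2$ write $\langle\gamma,\ell\rangle=b_1\ell_1+b_2\ell_2$. Then
\[
\xi_\gamma(z_0+\zeta/X)=\xi_\gamma(z_0)+\langle\gamma,L(\zeta)\rangle .
\]
Let $\calL$ be the lattice of all $\ell\in\R^2$ with $\langle\gamma,\ell\rangle\in\pi\Z$ for every $\gamma\in\Gamma$.

A \emph{configuration} of size $N\ge0$ consists of disjoint closed discs $D_1,\dots,D_N$ centered on the real axis and points $\ell^{(1)},\dots,\ell^{(N)}\in\calL$. We attach to it the parameters
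\[
s=(a,k_1,\eps_1,\dots,k_N,\eps_N)\in\R^{2N+2},\qquad a=(a_1,a_2),
\]
restricted so that both zeros of $(\zeta-k_j)^2-\eps_j$ lie in the interior of $D_j$. Put
\[
\calR(\zeta)=\prod_{j=1}^N\big((\zeta-k_j)^2-\eps_j\big),\qquad y=\calR^{1/2}\sim\zeta^N .
\]
The function $y$ is single-valued off the segments joining the two zeros in each disc. Let $f=L+a-\ell^{(j)}$ on $D_j$. Writing $\oint$ for the integral over all the circles $\partial D_j$, define
\[
g(\zeta)=\frac1{2\pi i}\oint\frac{f(\eta)\,d\eta}{y(\eta)(\eta-\zeta)},\qquad
\mu_l=\frac1{2\pi i}\oint\frac{\eta^lf(\eta)\,d\eta}{y(\eta)}\in\R^2 .
\]
Outside the discs put $\Lambda=L+a+yg$. This function is real on the real axis. By the jump relation for the Cauchy integral, its continuation into $D_j$ is
\begin{equation}\label{5.1}
\Lambda=\ell^{(j)}+yg_j,
\end{equation}
where $g_j$, the restriction of $g$ to the interior of $D_j$, is holomorphic. We impose the $2N$ real-analytic equations
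\begin{equation}\label{5.2}
\mu_0=\dots=\mu_{N-1}=0 .
\end{equation}
They give $\Lambda=L+a+O(\zeta^{-1})$ at infinity. Together with \eqref{5.1}, this shows that
\begin{equation}\label{5.3}
R(z)=X^{-2N}\calR(X(z-z_0))
\end{equation}
is $\Gamma$-admissible, with $\Lambda_\gamma=\langle\gamma,\Lambda\rangle$.

At a solution $s$ of \eqref{5.2} let $T_s$ be the kernel of the differential of \eqref{5.2}. For $\delta\in T_s$ we also write $\delta$ for the derivative in this direction at fixed $\zeta$. Let a prime denote $d/d\zeta$, and $\wedge$ the determinant of two vectors. Define
\[
\Delta_\delta=\delta\Lambda\wedge\Lambda' .
\]
By \eqref{5.1}, in $D_j$ we have
\begin{equation}\label{5.4}
\Delta_\delta=\tfrac12\delta\calR\,(g_j\wedge g_j')+\tfrac12\calR'\,(\delta g_j\wedge g_j)+\calR\,(\delta g_j\wedge g_j') .
\end{equation}
So $\Delta_\delta$ is entire. Since $\delta\Lambda=\delta a+O(\zeta^{-1})$, it is a polynomial of degree at most $r$.

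We call a solution $s$ of \eqref{5.2} \emph{regular} if
\begin{enumerate}
\item[(R1)] $\dim T_s=2$;
\item[(R2)] the map $\delta\mapsto\Delta_\delta$ is injective on $T_s$;
\item[(R3)] $\delta a_1\ne0$ for some $\delta\in T_s$.
\end{enumerate}
Near a regular point the solutions of \eqref{5.2} form a real-analytic surface consisting of regular points. For $N=0$ every $s=a$ is regular, since $\Delta_\delta=\delta a_1\,Q'-\delta a_2$ and $Q'$ is not constant.

The next lemma allows us to enlarge a configuration by an arbitrarily small perturbation.

\begin{lemma}\label{l5.2}
Every neighborhood of a regular point contains a regular point $s$ with the following property. There are a real $k$ outside the discs and $\ell\in\calL$ such that $\ti s=(s,k,0)$ is regular for the configuration enlarged by $\ell$ and a small disc centered at $k$. Moreover, $\ti s$ is a limit of regular points with $\eps_{N+1}>0$.
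\end{lemma}

\begin{proof}
\emph{Step 1: choice of a neighborhood.} By (R1) and (R3), the kernel of $\delta a_1$ in $T_s$ is spanned locally by a vector $\delta^0(s)$ depending analytically on $s$. By (R2), $\Delta_{\delta^0(s)}$ is a nonzero polynomial. Move to a nearby regular point at which its degree is maximal, and let $\Sigma$ be a small connected neighborhood of that point in the solution surface. The zeros of $\Delta_{\delta^0(s)}$ are then bounded for $s\in\Sigma$. Also, uniformly on $\Sigma$,
\[
\Lambda_1'=1+o(1),\qquad \Lambda'\wedge\Lambda''=Q''(1+o(1))\qquad(\zeta\to\infty).
\]
Hence for all $s\in\Sigma$ and all sufficiently large real $k$,
\begin{equation}\label{5.5}
\Delta_{\delta^0(s)}(k)\ne0,\qquad\Lambda_1'(k)>0,\qquad(\Lambda'\wedge\Lambda'')(k)\ne0 .
\end{equation}

\emph{Step 2: a resonance.} We find $s\in\Sigma$ and a large real $k$ with $\Lambda(k)\in\calL$. For large real $p$, the equation $\Lambda_1(k)=p$ has a unique large real solution $k(p,s)$. It is continuous in $s$, and uniformly on $\Sigma$,
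\begin{equation}\label{5.6}
k(p,s)=p-a_1+O(p^{-1}),\qquad\Lambda_2(k(p,s))=Q(k(p,s))+O(1).
\end{equation}
By (R3) there are $s_\pm\in\Sigma$ with $a_1(s_\pm)=\bar a\pm3\kappa$ for some $\bar a\in\R$ and $\kappa>0$.

A linear flow on a torus returns to any neighborhood of its starting point at a relatively dense set of times. Applied to the vertical flow on $\R^2/\calL$, this gives $C>0$ such that every real number is within $C$ of the second coordinate of a point of $\calL$ whose first coordinate lies in $(-\kappa,\kappa)$. Adding such a point to a point of $\calL$ with large first coordinate $p_0$, we obtain $\ell=(p,q)\in\calL$ with
\[
|p-p_0|<\kappa,\qquad|q-Q(p_0-\bar a)|\le C .
\]
For large $p_0$, \eqref{5.6} gives
\[
k(p,s_+)\le p_0-\bar a-\kappa,\qquad k(p,s_-)\ge p_0-\bar a+\kappa .
\]
Since $|Q'|\to\infty$, the function $s\mapsto\Lambda_2(k(p,s))-q$ has opposite signs at $s_+$ and $s_-$. It therefore vanishes at some $s\in\Sigma$. With $k=k(p,s)$ we have $\Lambda(k)=\ell$.

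\emph{Step 3: the enlarged equations.} Mark the objects of the enlarged configuration by a tilde, and write $k,\eps$ for $k_{N+1},\eps_{N+1}$. On the hyperplane $\eps=0$ we have $\ti y=(\zeta-k)y$. The residue theorem and the identity
\[
\frac{\zeta-k}{(\eta-k)(\eta-\zeta)}=\frac1{\eta-\zeta}-\frac1{\eta-k}
\]
give, on this hyperplane,
\begin{equation}\label{5.7}
\ti\mu_{l+1}-k\ti\mu_l=\mu_l,\qquad\ti\mu_0=\frac{\Lambda(k)-\ell}{y(k)},\qquad\ti\Lambda=\Lambda-y\,\ti\mu_0 .
\end{equation}
Thus $\ti s=(s,k,0)$ solves the enlarged equations. The subspace $T^0$ of $T_{\ti s}$ on which $\delta\eps=0$ consists of the pairs $(\delta,\delta k)$ with
\begin{equation}\label{5.8}
\delta\in T_s,\qquad\delta\Lambda(k)+\Lambda'(k)\,\delta k=0 .
\end{equation}
Since $\Lambda'(k)\ne0$, projection to $\delta$ identifies $T^0$ with $\{\delta\in T_s:\Delta_\delta(k)=0\}$. By \eqref{5.5}, this is a line which does not contain $\delta^0(s)$. So $\dim T^0=1$, and (R3) holds at $\ti s$.

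It follows that $\dim T_{\ti s}\le2$. There are two more unknowns than equations, so $\dim T_{\ti s}=2$. This is (R1), and it shows that $\delta\eps$ does not vanish identically on $T_{\ti s}$.

For (R2), evaluate \eqref{5.4} at the double zero $k$ of $\ti\calR$. There $\delta\ti\calR(k)=-\calR(k)\,\delta\eps$, and $\ti g_{N+1}=(\Lambda-\ell)/((\zeta-k)y)$. Hence
\[
\ti\Delta_\delta(k)=-\tfrac14\,\delta\eps\,(\Lambda'\wedge\Lambda'')(k).
\]
If $\ti\Delta_\delta=0$, then $\delta\eps=0$ by \eqref{5.5}, so the vector has the form \eqref{5.8}. For such vectors \eqref{5.7} gives $\ti\Delta_\delta=\Delta_\delta$. By (R2) at $s$ we get $\delta=0$, and then $\delta k=0$. So $\ti s$ is regular.

Finally, $\eps$ has nonzero differential on the solution surface at $\ti s$. It therefore takes positive values arbitrarily near $\ti s$.
\end{proof}

Opening double points of a spectral curve is a standard device of periodic spectral theory (see \cite{Kr}), and expressions like $\Delta_\delta$ come from the theory of period preserving deformations (see \cite{GS}). Lemma~\ref{l5.2} shows that a new gap can always be opened with both periods held fixed.

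\section{Doubly periodic solutions which are not algebro-geometric}\label{s6}

\begin{theorem}\label{t6.1}
Let $\Pi$ be dispersive, let $c_1,\dots,c_r$ be adapted to $\Pi$, and let $\varrho>0$. Then $\cBsq_r$ has a $\Gamma$-periodic solution, holomorphic on $\calT_\varrho$, whose initial data $(u,v)|_{t=0}$ satisfy no stationary cBsq equation. For the system \eqref{1.1} and any lattice $\Gamma\subset\R^2$, the solution can be chosen real-valued on $\R^2$.
\end{theorem}

\begin{proof}
Let $K$ be the closed $\varrho$-neighborhood of $[0,1]\gamma_1+[0,1]\gamma_2$. Let $\mathfrak B$ be the Banach space of pairs of functions continuous on $K$ and holomorphic in its interior.

\emph{Initial matrices.} For parameters $s$ with $N\ge1$ and all $\eps_j\ge0$, define $R$ by \eqref{5.3} and put
\[
h(z)=\prod_{j=2}^N\Big(z-z_0-\frac{k_j+\sqrt{\eps_j}}X\Big).
\]
This polynomial divides $R$. Define $W^s\in\calW_N$ by
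\begin{equation}\label{6.1}
H=-ih,\qquad G=(z+\lambda)h,\qquad F=i\big((z+\lambda)^2h-R/h\big),
\end{equation}
where $\lambda$ is the unique constant for which $\deg F\le N-1$. Then $-\det W^s=R$, the matrix $W^s$ is continuous in $s$, and
\begin{equation}\label{6.2}
W^{(s,k,0)}=(z-z_0-k/X)\,W^s .
\end{equation}
Let $(u^s,v^s)$ be the solution given by Lemma~\ref{l2.1} with $W(0,0)=W^s$.

Call $s$ \emph{good} if it is regular, all $\eps_j>0$, and $W(x,t)$ is holomorphic near $K$. For good $s$, Lemma~\ref{l5.1} shows that $u^s$ and $v^s$ take equal values at $\Gamma$-equivalent points of $K$.

Good points exist for $N=1$. Regular points with $\eps_1>0$ are supplied by Lemma~\ref{l5.2}, applied with $N=0$. Moreover, an element of $\calW_1$ is determined by $R$, so $W(x,t)$ is constant.

Now let $s$ be good. The matrices in $\calW_N$ whose solution is holomorphic near the compact convex set $K$ form an open set, on which the solution depends continuously on the matrix. This follows by integrating the commuting vector fields along rays from the origin. Apply Lemma~\ref{l5.2} in a small neighborhood of $s$. By \eqref{6.2} and Lemma~\ref{l2.1}, adding the double zero does not change $(u,v)$. Then make $\eps_{N+1}$ positive and small. We conclude that $(u^s,v^s)$ is a limit in $\mathfrak B$ of solutions belonging to good points of size $N+1$.

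\emph{The limit.} To $(u,v)\in\mathfrak B$ attach the formal series
\begin{equation}\label{6.3}
(M_{12}/M_{11})\big|_{(x,t)=(0,0)}=\sum_{j\ge1}b_jz^{-j}.
\end{equation}
Each $b_j$ is a differential polynomial in $u,v$ evaluated at the origin, so it is continuous on $\mathfrak B$. Hence the set $\mathfrak O_N\subset\mathfrak B$ on which the Hankel matrix $(b_{j+l-1})_{j,l\ge1}$ has rank at least $N-1$ is open. By Kronecker's theorem, this rank is finite exactly when \eqref{6.3} is rational, and it then equals the number of poles.

For a good $s$ of size $N$, the series \eqref{6.3} equals $-F/G$. Since $R$ has simple zeros, \eqref{6.1} shows that $F$ does not vanish at the $N-1$ zeros of $h$. So $(u^s,v^s)\in\mathfrak O_N$.

We can therefore choose inductively good points $s_N$ of size $N$, and nested closed balls in $\mathfrak B$, such that the $N$th ball is centered at $(u^{s_N},v^{s_N})$, has positive radius at most $1/N$, and lies in $\mathfrak O_N$. The centers converge to a pair $(u,v)$ lying in every $\mathfrak O_N$. This pair solves $\cBsq_r$ in the interior of $K$ and takes equal values at $\Gamma$-equivalent points. It thus extends to a holomorphic $\Gamma$-periodic solution on $\calT_\varrho$.

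Its series \eqref{6.3} is not rational. By \eqref{2.5}, any stationary equation at $t=0$ would make this series rational.

\emph{Reality.} For \eqref{1.1} and $\Pi=\R^2$, take $X=T=1$ and $Y=z_0=0$. Then $R$ and $h$ have real coefficients. Extend $h$ to $x\ne0$ by $h=iH$. With $\alpha=\beta=i/2$, two entries of $W_x=[U,W]$ read
\[
G=(z+\tfrac12v)h+\tfrac i2h_x,\qquad F=wH-G_x .
\]
Substituting into $G^2-FH=R$ gives
\begin{equation}\label{6.4}
\big((z+\tfrac12v)^2+u\big)h^2+\tfrac12hh_{xx}-\tfrac14h_x^2=R .
\end{equation}
The coefficients of $z^{2N-1}$ and $z^{2N-2}$ express $v$ and $u$ as real polynomials in the coefficients of $h$ and $R$. Division by the monic polynomial $h$ then turns \eqref{6.4} into a real second order system for the coefficients of $h$.

At the origin $h$ is real, and comparison of the two formulas for $G$ gives $h_x=0$. So $u^s(x,0)$ and $v^s(x,0)$ are real for small real $x$. Since \eqref{1.1} has real coefficients, the Taylor series of $u^s$ and $v^s$ at the origin are real. This property passes to the limit $(u,v)$, which is therefore real on $\R^2$.
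\end{proof}

Theorems~\ref{t4.1} and \ref{t6.1} together give the classification.

\begin{theorem}\label{t6.2}
Let $r\ge1$, and let $\Gamma\subset\C^2$ be a lattice of rank two. The following are equivalent.
\begin{enumerate}
\item For all $c_1,\dots,c_r\in\C$, every $\Gamma$-periodic solution of $\cBsq_r$ is algebro-geometric.
\item The real span of $\Gamma$ is not dispersive.
\end{enumerate}
For $r=1$ the equivalence holds for each fixed value of $c_1$.
\end{theorem}

\begin{remark}
Two cases are not settled here. The first is that of a dispersive plane with $r\ge2$ and fixed constants which are not adapted to it. The second is that of meromorphic pairs with a polar line $t=\mathrm{const}$, such as the nonperiodic pair $u=0$, $v=x/t$ for \eqref{1.1}. These are excluded by our definition of a solution.
\end{remark}

The closest precedent for Theorem~\ref{t6.1} known to us is due to G\'erard, Kappeler and Topalov \cite[Thm.~5]{GKT}. For the Benjamin--Ono equation with spatial period $2\pi$ and mean zero, they showed that $T$-periodic solutions in $L^2$ are finite gap if $T/\pi$ is rational. For irrational $T/\pi$ they constructed periodic solutions, not in $H^1$, which are not finite gap. They also remarked that such results were not known for the KdV and nonlinear Schr\"odinger equations. The solutions of Theorem~\ref{t6.1} are analytic and exist for every lattice. No arithmetic condition arises because the parameter $a_1$ is free to vary in Lemma~\ref{l5.2}.

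\end{document}
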